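\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\widehat{\mathcal D}}
\newcommand{\DDD}{\mathcal D}
\newcommand{\Ce}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\veps}{\varepsilon}
\newcommand{\whw}{\widehat\omega}
\newcommand{\whv}{\widehat\nu}
\newcommand{\whm}{\widehat\mu}
\newcommand{\whe}{\widehat\eta}
\newcommand{\wht}{\widehat\tau}
\allowdisplaybreaks

\begin{document}

\title[Ces\`aro operator beyond doubling weights]{Ces\`aro operator induced by a Bergman kernel beyond doubling weights}
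\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasco and Pennanen characterized the boundedness of
$$C_{\mu,\om}(f)(z)=\int_0^1f(tz)B^\om(tz)\,d\mu(t)$$
between Hardy spaces and between weighted Bergman spaces, assuming that all the weights are doubling. We remove these assumptions one at a time. For one-sided doubling $\om$ and $\nu$ and an arbitrary radial $\eta$, we characterize the boundedness from $A^p_\nu$ to $A^q_\eta$ for all $0<p,q<\infty$, Hardy spaces included. A new condition appears when $1/q-1/p\ge1$. For an arbitrary radial $\nu$ we characterize the boundedness from $A^p_\nu$ to $A^q_\nu$ for all $q\le p$, and we show that for $p\le q$ the known criterion is valid exactly when $\nu$ is one-sided doubling. For an arbitrary radial $\om$ we show that it suffices to test on monomials, in a range of exponents which for $1<q<\infty$ is optimal up to one endpoint.
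\end{abstract}

\maketitle

\section{Introduction}

The operator theory of Ces\`aro means begins with Brown, Halmos and Shields \cite{BHS}. On analytic functions the Ces\`aro operator takes the form $f\mapsto\int_0^1f(tz)(1-tz)^{-1}\,dt$, and it is bounded on every Hardy space $H^p$, $0<p<\infty$; see \cite{Andersen} and its references. Galanopoulos, Girela and Merch\'an \cite{GGM} replaced $dt$ by a positive measure. Recently Blasco and Pennanen \cite{BP} also replaced the Cauchy kernel by the Bergman kernel of a doubling weight. We investigate how much of the doubling assumed in \cite{BP} is needed, and what happens without it.

By a \emph{radial measure} we mean a finite positive Borel measure $\nu$ on $[0,1]$ such that $\whv(r)=\nu([r,1])>0$ for all $r<1$. Its moments are $\nu_x=\int r^x\,d\nu(r)$, $x\ge0$, where $0^0=1$. An absolutely continuous radial measure is called a \emph{radial weight} and is identified with its density. Let $M_p(r,f)$ be the usual integral means of a function $f$ analytic in the unit disc $\D$, and put $M_p(1,f)=\|f\|_{H^p}$. The space $A^p_\nu$ is defined by
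$$\|f\|_{A^p_\nu}^p=\int_{[0,1]}M_p^p(r,f)\,d\nu(r)<\infty .$$
For a radial weight this is the weighted Bergman space, with an equivalent norm. For $\nu=\delta_1$ it is $H^p$.

Let $\om$ be a radial weight. The reproducing kernel of the Bergman space $A^2_\om$, with its usual norm, is $B^\om(\overline az)$, where
$$B^\om(z)=\sum_{n=0}^\infty b_nz^n,\qquad b_n=\frac1{2\om_{2n+1}}.$$
Let $M^+([0,1))$ be the set of finite positive Borel measures on $[0,1)$. For $\mu\in M^+([0,1))$ and $f(z)=\sum a_kz^k$ we consider
$$C_{\mu,\om}(f)(z)=\int_0^1f(tz)B^\om(tz)\,d\mu(t)=\sum_{n=0}^\infty\mu_n\Big(\sum_{k=0}^na_kb_{n-k}\Big)z^n,$$
and we write $F_{\mu,\om}=C_{\mu,\om}(1)$.

A radial measure $\nu$ belongs to $\DD$ if $\whv(r)\le C\whv(\frac{1+r}2)$ for some $C$ and all $0\le r<1$. It belongs to $\DDD$ if, in addition, $\whv(r)\ge C'\whv(1-\frac{1-r}K)$ for some $C',K>1$. Thus $\delta_1\in\DD\setminus\DDD$. When $q<p$ we always write
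$$\frac1s=\frac1q-\frac1p .$$
Let $\om\in\DD$, and let $\nu$ be either $\delta_1$ or a weight in $\DDD$. The main theorems of \cite{BP} state that $C_{\mu,\om}:A^p_\nu\to A^q_\nu$ is bounded if and only if
\begin{align}
\sup_{0\le r<1}\frac{\whm(r)}{\whw(r)\whv(r)^{\frac1p-\frac1q}(1-r)^{1+\frac1p-\frac1q}}&<\infty &&\text{when }p\le q,\label{BP1}\\
\int_0^1\left(\frac{\whm(r)}{\whw(r)(1-r)}\right)^s\whv(r)\,dr+\whm(0)^s&<\infty &&\text{when }q<p.\label{BP2}
\end{align}
The same paper allows $\nu\in\DD$ when $p\le q\le1$, and it treats $A^p_\nu\to A^q_\eta$ when $q>1$ and $\nu,\eta\in\DDD$.

For the kernels $(1-z)^{-\beta}$, standard weights were considered in \cite{BM,GSZ,PTYang}. The results of Pan, Tong and Yuan \cite{PTYuan} for these kernels include the case $A^p_\nu\to A^p_\eta$ with $\nu,\eta\in\DDD$ and $0<p<\infty$. For Rhaly operators, where the kernel is the Cauchy kernel but $(\mu_n)$ is any sequence, see \cite{GG,Shi}.

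Our first result solves the two-weight problem for all exponents, with no reverse doubling and no assumption on the target. To state it, put $r_k=1-2^{-k}$. For $j\in\N_0$, let $\K_j$ consist of $j$ and those $k>j$ for which $\lfloor\log_2\whv(r_k)\rfloor<\lfloor\log_2\whv(r_{k-1})\rfloor$. Define
$$U_j(r)=\left\|\left(\frac{\whm(r_k)}{\whv(r_k)^{1/p}}\right)_{k\in\K_j,\ r_k\le r}\right\|_{\ell^\sigma},\qquad\frac1\sigma=\max\left\{0,\frac12-\frac1p\right\}.$$
The constants in $\lesssim$ and $\asymp$ may depend on the exponents and on $\om,\nu,\eta$, but never on $\mu$. An estimate for an operator norm includes the assertion that the operator is bounded exactly when the other side is finite.

\begin{theorem}\label{T1}
Let $0<p,q<\infty$, $\om,\nu\in\DD$ and $\mu\in M^+([0,1))$, and let $\eta$ be any radial measure.
\begin{enumerate}
\item[\textup{(i)}] If $p\le q$, then
$$\|C_{\mu,\om}\|_{A^p_\nu\to A^q_\eta}\asymp\sup_{0\le r<1}\frac{\whm(r)\whe(r)^{\frac1q}}{\whw(r)\whv(r)^{\frac1p}(1-r)^{1+\frac1p-\frac1q}}.$$
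\item[\textup{(ii)}] If $q<p$, then
$$\|C_{\mu,\om}\|^s_{A^p_\nu\to A^q_\eta}\asymp\sum_{j=0}^\infty\frac{2^{j(s-1)}}{\whw(r_j)^s}\int_{[r_j,1]}U_j(r)^s\,\whe(r)^{\frac sp}\,d\eta(r).$$
\item[\textup{(iii)}] If $q<p$ and $s>1$, in particular if $1\le q<p$, then
$$\|C_{\mu,\om}\|^s_{A^p_\nu\to A^q_\eta}\asymp\int_0^1\left(\frac{\whm(r)\whe(r)^{\frac1q}}{\whw(r)\whv(r)^{\frac1p}(1-r)}\right)^sdr+\whm(0)^s .$$
\end{enumerate}
\end{theorem}

The theorem covers both the Hardy and the Bergman settings of \cite{BP}, and also the mixed cases $H^p\to A^q_\eta$ and $A^p_\nu\to H^q$. Part (iii) has the form of the two-weight criterion of \cite{BP}. It fails whenever $s\le1$, even for standard $\nu$ and $\eta$, as we show at the end of Section~\ref{S3}.

In the one-weight problem we can drop the hypothesis on $\nu$ altogether when $q\le p$.

\begin{theorem}\label{T2}
Let $0<p,q<\infty$ and $\om\in\DD$, and let $\nu$ be any radial measure.
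\begin{enumerate}
\item[\textup{(i)}] For every $\mu\in M^+([0,1))$,
$$\|C_{\mu,\om}\|_{A^p_\nu\to A^p_\nu}\asymp\sup_{0\le m\le n}\frac{\mu_n\,(n-m+1)}{\om_{n-m}}\left(\frac{\nu_{pn}}{\nu_{pm}}\right)^{\frac1p},$$
where $m$ and $n$ are integers.
\item[\textup{(ii)}] If $q<p$, then for every $\mu\in M^+([0,1))$,
$$\|C_{\mu,\om}\|^s_{A^p_\nu\to A^q_\nu}\asymp\int_0^1\left(\frac{\whm(r)}{\whw(r)(1-r)}\right)^s\whv(r)\,dr+\whm(0)^s\asymp\|F_{\mu,\om}\|^s_{A^s_\nu}.$$
\item[\textup{(iii)}] If $p\le q$, then \eqref{BP1} characterizes the boundedness of $C_{\mu,\om}:A^p_\nu\to A^q_\nu$ for all $\mu\in M^+([0,1))$ if and only if $\nu\in\DD$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) identify exactly the weights $\nu$ for which \eqref{BP1} and \eqref{BP2} are the right conditions. They also correct \cite[Section~4.1]{BP}, where \eqref{BP1} with $p=q$ is stated to be necessary and sufficient for every radial $\nu$. The sufficiency is true, but the necessity requires $\nu\in\DD$.

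For example, let $\om\equiv1$ and $\nu(r)=e^{-1/(1-r)}$, so that $\nu_x\asymp(x+1)^{-3/4}e^{-2\sqrt x}$. By (i), the operator is bounded on $A^p_\nu$ if and only if $\mu_n=O(n^{-1})$, while \eqref{BP1} asks for $\mu_n=O(n^{-2})$. For $d\mu=dt$ this agrees with the results on integration operators in \cite{PP}.

Our last result has no hypothesis on $\om$. We write $q'=q/(q-1)$.

\begin{theorem}\label{T3}
Let $\om$ be any radial weight, $\nu\in\DD$, $\eta$ any radial measure and $\mu\in M^+([0,1))$. If $1<q\le2$ and $0<p\le q$, or if $2<q<\infty$ and $0<p<q'$, then
\begin{equation}\label{mono}
\|C_{\mu,\om}\|_{A^p_\nu\to A^q_\eta}\asymp\sup_{k\in\N_0}\left(\frac{k+1}{\nu_k}\right)^{\frac1p}\|C_{\mu,\om}(z^k)\|_{A^q_\eta}.
\end{equation}
If $1<q<\infty$ and $p>\min\{q,q'\}$, then there exist $\om$ and $\mu$ such that the supremum is finite for $\nu=\eta=\delta_1$, but $C_{\mu,\om}:H^p\to H^q$ is unbounded.
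\end{theorem}

This characterizes the boundedness on $H^p$, $1<p\le2$, for every radial $\om$. On $H^2$ the condition reads
$$\sup_{k\in\N_0}\,(k+1)\sum_{n\ge k}\frac{\mu_n^2}{\om_{2(n-k)+1}^2}<\infty .$$

Two cases remain open. We have no replacement for \eqref{BP1} when $p<q$ and $\nu\notin\DD$. For $\om\notin\DD$ we have no characterization outside the range of Theorem~\ref{T3}, and we do not know whether \eqref{mono} holds when $p=q'<2$.

Section~\ref{S2} collects the tools. Theorem~\ref{T1} is proved in Section~\ref{S3}, where a square function reduces it to a discrete Hardy inequality. Theorem~\ref{T2} is proved in Section~\ref{S4}; the main point there is to divide the disc into annuli adapted to the function rather than to the weight. Section~\ref{S5} contains the proof of Theorem~\ref{T3}.

\section{Preliminaries}\label{S2}

We abbreviate $\Ce=C_{\mu,\om}$, $B=B^\om$, $F=F_{\mu,\om}$, $f_r(z)=f(rz)$ and $j\wedge k=\min\{j,k\}$. Let $I_k=[r_k,r_{k+1})$, and let $k(r)$ be the index with $r\in I_{k(r)}$, where $k(1)=\infty$ and $r_\infty=1$. The sets
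$$E_j=\{\z\in\T:2^{-j}<|1-\z|\le2^{1-j}\},\qquad j\in\N_0,$$
partition $\T\setminus\{1\}$ and have length $\asymp2^{-j}$. We put
$$\whm_k=\whm(r_k),\qquad\whv_k=\whv(r_k),\qquad\whe_k=\whe(r_k),\qquad\beta_k=\frac{2^k}{\whw(r_k)}.$$
We often use that $r_k^{2^k-1}\ge1/e$. Estimates for integral means are proved for $r<1$ and extend to $r=1$ by monotone convergence.

The first lemma is in \cite[Lemma~2.1]{Pel}. Its proof applies to measures without change.

\begin{letterlemma}\label{LA}
A radial measure $\nu$ belongs to $\DD$ if and only if $\nu_x\lesssim\nu_{2x}$ for $x\ge1$. In this case $\nu_x\asymp\whv(1-1/x)$ for $x\ge1$.
\end{letterlemma}

If $\nu\in\DD$ and $\phi\ge0$ is nondecreasing, then comparing distribution functions gives
\begin{equation}\label{shift}
\int\phi(k(r)+d)\,d\nu(r)\le C^d\int\phi(k(r))\,d\nu(r),\qquad d\in\N_0 .
\end{equation}
The next kernel estimate is \cite[Theorem~1]{PRWW}.

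\begin{letterlemma}\label{LB}
If $\om\in\DD$ and $n\in\{0,1\}$, then $|B^{(n)}(z)|\lesssim\kappa^{n+1}/\om_\kappa$ for $z\in\D$, where $\kappa=2/|1-z|$.
\end{letterlemma}

Since $|1-\rho\z|\ge\max\{1-\rho,|1-\z|/2\}$, for $\om\in\DD$ we obtain
\begin{equation}\label{ker}
|B(\rho\z)|\lesssim\beta_{j\wedge k},\qquad|B'(\rho\z)|\lesssim2^{j\wedge k}\beta_{j\wedge k},\qquad\z\in E_j,\quad\rho\le r_{k+1}.
\end{equation}
Moreover, $2\beta_k\le\beta_{k+1}\lesssim\beta_k$.

For $f$ analytic in $\D$ and $\z\in\T$, set
$$R_k(\z)=\sup_{\rho\le r_{k+1}}|f(\rho\z)|,\qquad D_k(\z)=D_k(f)(\z)=2^{-k}\sup_{\rho\le r_{k+1}}|f'(\rho\z)|,$$
and $S_n^2=R_n^2+\sum_{k\le n}D_k^2$ for $n\le\infty$, where $R_\infty=\sup_kR_k$.

\begin{letterlemma}\label{LC}
Let $0<p<\infty$. Then
\begin{enumerate}
\item[\textup{(i)}] $\int_0^1M_t^p(r,f)(1-r)^{-p/t}\,dr\lesssim\|f\|_{H^p}^p$ for $p<t\le\infty$;
\item[\textup{(ii)}] $\|f\|_{H^p}^p\lesssim|f(0)|^p+\int_\T\big(\int_0^1|f'(\rho\z)|^2(1-\rho)\,d\rho\big)^{p/2}|d\z|$;
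\item[\textup{(iii)}] $\|S_\infty\|_{L^p(\T)}\lesssim\|f\|_{H^p}$.
\end{enumerate}
\end{letterlemma}

Part (i) is due to Hardy and Littlewood \cite[Theorem~5.11]{Duren}. Part (ii) is the $g$-function theorem, and (iii) combines the radial maximal theorem with Calder\'on's area theorem; see \cite{Pav} for the full range of $p$. Indeed, subharmonicity bounds $\sum_k4^{-k}\sup_{\rho\in I_k}|f'(\rho\z)|^2$ by the integral of $|f'|^2$ over a Stolz region, and Young's inequality bounds $\sum_kD_k^2$ by the former sum.

\begin{lemma}\label{LHL}
Let $0<p<\infty$ and let $\nu$ be a radial measure. For $f(z)=\sum a_kz^k$ put $\tilde f(z)=\sum|a_k|z^k$. Then
\begin{equation}\label{HL1}
\sum_k2^{-k}M_\infty^p(rr_k,f)\lesssim M_p^p(r,f),\qquad0\le r\le1 .
\end{equation}
If $\nu\in\DD$, then
\begin{equation}\label{HL2}
\sum_k2^{-k}\whv_kM_\infty^p(r_{k+2},f)\lesssim\|f\|^p_{A^p_\nu},
\end{equation}
and for $p\le2$ one may replace $M_\infty(r_{k+2},f)$ by $\tilde f(r_{k+2})$. Moreover, if $\nu\in\DD$, the function $S=(\int S_{k(r)}^p\,d\nu(r))^{1/p}$ satisfies $\|S\|_{L^p(\T)}\lesssim\|f\|_{A^p_\nu}$.
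\end{lemma}

\begin{proof}
Lemma~\ref{LC}(i) with $t=\infty$, applied to $f_r$, gives \eqref{HL1}. Integrate it against $\nu$, keeping only $r\ge r_k$ in the $k$th term. Since $r_{k+3}^2\ge r_{k+2}$ and $\whv_{k+3}\gtrsim\whv_k$, we get \eqref{HL2}.

The same argument applies to $\tilde f$ once we know that $\int_0^1\tilde f(r)^p\,dr\lesssim\|f\|_{H^p}^p$. For $p=2$ this is Lemma~\ref{LC}(i) applied to $\tilde f$. For $p<2$ it follows from $\tilde f(r^2)\le M_2(r,f)(1-r^2)^{-1/2}$ and the case $t=2$.

Finally, $r_{k+1}\le r_{k+2}r_{n+3}$ for $k\le n$. Hence Lemma~\ref{LC}(iii), applied to $f_{r_{n+3}}$, gives $\|S_n\|_{L^p}\lesssim M_p(r_{n+3},f)$. Now use \eqref{shift}.
\end{proof}

We need three elementary inequalities. Let $a,\delta>0$ and $y_l\ge0$. Estimating a sum by a weighted supremum gives, uniformly in $i$,
\begin{equation}\label{el1}
\Big(\sum_ly_l\Big)^a\lesssim\sum_l2^{\delta|i-l|}y_l^a .
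\end{equation}
With $\delta=1/2$ this implies
\begin{equation}\label{el2}
\sum_j2^{-j}\Big(\sum_{l\le j}y_l\Big)^a\lesssim\sum_l2^{-l}y_l^a .
\end{equation}
A radial measure $\tau$ satisfies $\tau(\{\wht\le y\})\le y$, and therefore
\begin{equation}\label{el3}
\int_{[r,1]}\wht^{\,\gamma}\,d\tau\asymp\wht(r)^{1+\gamma},\qquad\gamma>-1,
\end{equation}
with constants depending only on $\gamma$.

The following is a form of the blocking technique for Hardy inequalities \cite{GE}.

\begin{lemma}\label{Lblock}
Let $0<a,\gamma<\infty$ and $0<\sigma\le\infty$. Let $\tau$ be a radial measure and $(w_k)$ a nonincreasing sequence with $\wht(r_k)\asymp w_k^\gamma$. Put $P_i=\{k:2^{-i}\le w_k<2^{1-i}\}$ for $i\in\mathbb Z$. Then, for all $y_k\ge0$,
$$\int\|(y_k)_{k\le k(r)}\|_{\ell^\sigma}^a\,d\tau(r)\asymp\sum_i2^{-i\gamma}\|y\|^a_{\ell^\sigma(P_i)} .$$
\end{lemma}

\begin{proof}
We may assume that $y$ has finite support, and we consider only those $i$ for which $Y_i=\|y\|_{\ell^\sigma(P_i)}\neq0$. Let $V_i=[r_k,1]$ and $V_i'=[r_{k'},1]$, where $k$ and $k'$ are the first and last points of the support of $y$ in $P_i$. Both sets have measure $\asymp2^{-i\gamma}$.

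The integrand is at least $Y_i^a$ on $V'_i$. For a large fixed $L$, the sets $V_i'\setminus\bigcup_{l\ge i+L}V_l'$ have measure $\gtrsim2^{-i\gamma}$ and overlap at most $L$ times. This proves the lower bound.

Let $i(r)$ be the largest $i$ with $r\in V_i$. By \eqref{el1}, the integrand is $\lesssim\sum_i2^{\gamma(i(r)-i)/2}Y_i^a\chi_{V_i}(r)$. The integral of $2^{\gamma(i(r)-i)/2}$ over $V_i$ is $\lesssim2^{-i\gamma}$, and the upper bound follows.
\end{proof}

Our test functions are built from
$$\psi_l(z)=\left(\frac{2^{-l}}{1-r_lz}\right)^M,\qquad l\in\N_0,$$
where $M\ge2/p$ is a fixed integer that may be taken as large as needed. Clearly
\begin{equation}\label{psi}
|\psi_l(r\z)|\lesssim\min\{1,2^{-M(l-j\wedge k(r))}\},\qquad\z\in E_j .
\end{equation}

\begin{lemma}\label{Ltest}
\begin{enumerate}
\item[\textup{(i)}] $\int_\T\big(\sum_ly_l|\psi_l(r\z)|\big)^p|d\z|\lesssim\sum_l2^{-l}y_l^p$ for $y_l\ge0$ and $r\le1$.
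\item[\textup{(ii)}] The Taylor coefficients of $\psi_l$ are nonnegative, and the sum of those of index at most $(2^l-1)/2$ is $\gtrsim1$.
\item[\textup{(iii)}] If $\om\in\DD$, then $G_{l,m}=z^{-m}\Ce(z^m\psi_l)$ satisfies
$$G_{l,m}(rr_l)\gtrsim\beta_l\,\mu_{m+2^l-1}\,r^{2^l-1},\qquad0\le r\le1,\quad l,m\in\N_0 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi} and \eqref{el1}, the integral in (i) is at most a constant times
$$\sum_j2^{-j}\sum_l2^{|j-l|/2}\min\{1,2^{-2(l-j)}\}y_l^p\lesssim\sum_l2^{-l}y_l^p .$$
Let $L=\lfloor(2^l-1)/2\rfloor$. The $i$th coefficient of $\psi_l$ is $2^{-lM}\binom{i+M-1}{i}r_l^i$, so the sum in (ii) is at least $e^{-1}2^{-lM}\binom{L+M}{M}\gtrsim1$.

For (iii), write $\psi_lB=\sum d_iz^i$, so that $G_{l,m}=\sum\mu_{m+i}d_iz^i$. By (ii) and Lemma~\ref{LA}, $\sum_{i<2^l}d_i\gtrsim\sum_{i\le L}b_i\gtrsim\beta_l$. It remains to keep only the terms with $i<2^l$.
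\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section $\om,\nu\in\DD$. For a nonnegative sequence $c$, write $\whm c=(\whm_kc_k)$ and
$$\|c\|_{p,\nu}^p=\int\Big(\sum_{k\le k(r)}c_k^2\Big)^{p/2}d\nu(r).$$
Define
$$\lambda_k=\whm_k\whe_k^{1/q}\whv_k^{-1/p},\qquad\Lambda_j=\sup\frac{\|\whm c\|_{q,\eta}}{\|c\|_{p,\nu}},$$
where the supremum is over finitely supported $c\ne0$ with $c_k=0$ for $k<j$. Note that $\lambda_j\le\Lambda_j$. The functions $\whm$ and $\whe$ decrease, while $\whw$, $\whv$ and $1-r$ vary by bounded factors on each $I_k$. Hence the right sides of (i) and (iii) are comparable to
\begin{equation}\label{dy}
\sup_k2^{k(\frac1p-\frac1q)}\beta_k\lambda_k\qquad\text{and}\qquad\sum_k2^{-k}(\beta_k\lambda_k)^s,
\end{equation}
respectively.

We begin with an upper and a lower estimate valid for all $p$ and $q$. The first uses a dyadic splitting of $\mu$, as do \cite{BP,PTYuan}, but applies it inside a square function.

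\begin{lemma}\label{Lup}
Let $f\in A^p_\nu$ and $N_l=M_\infty(r_{l+2},f)$. For $\z\in E_j$, define the sequence $c(\z)$ by $c_l=D_l(\z)+2^{j-l}R_l(\z)$ for $l\ge j$, and $c_l=0$ for $l<j$. Then $c_l\lesssim N_l$, $\|c(\z)\|_{p,\nu}\lesssim S(\z)$, and $\|\Ce f\|^q_{A^q_\eta}\lesssim\Sigma_1+\Sigma_2$, where
$$\Sigma_1=\sum_l\big(2^{l(\frac1p-\frac1q)}\beta_l\lambda_l\big)^q\big(2^{-l}\whv_lN_l^p\big)^{q/p},\qquad
\Sigma_2=\sum_j\beta_j^q\int_{E_j}\|\whm c(\z)\|_{q,\eta}^q\,|d\z| .$$
\end{lemma}

\begin{proof}
Cauchy's estimate gives $D_l+R_l\lesssim N_l$. Since $R_l$ increases with $l$, we have $\sum_{l\le n}c_l^2\lesssim S_n^2$. This proves the first two assertions.

Put $g=fB$, $G=(\Ce f)_r$ and $n=k(r)$. If $\rho\in I_k$ and $t\in I_l$, then $tr\rho\le r_{(l\wedge k\wedge n)+1}$. Therefore
$$|G'(\rho\z)|\le\int|g'(tr\rho\z)|\,d\mu(t)\le\sum_{l\le k\wedge n}\whm_l2^lD_l(g)(\z).$$
Young's inequality now gives
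$$\int_0^1|G'(\rho\z)|^2(1-\rho)\,d\rho\le\sum_k\Big(\sum_{l\le k\wedge n}2^{l-k}\whm_lD_l(g)\Big)^2\lesssim\sum_{l\le n}\whm_l^2D_l(g)^2 .$$
Let $\z\in E_j$. By \eqref{ker}, $D_l(g)\lesssim\beta_lN_l$ for $l\le j$, and $D_l(g)\lesssim\beta_jc_l$ for $l\ge j$. Also $|G(0)|\lesssim\whm_0\beta_0N_0$. Apply Lemma~\ref{LC}(ii) to $G$ and integrate against $\eta$. The terms with $l\ge j$ give $\Sigma_2$. By \eqref{el2}, the others give at most a constant times
$$\int\sum_j2^{-j}\Big(\sum_{l\le j\wedge k(r)}(\whm_l\beta_lN_l)^2\Big)^{q/2}d\eta(r)\lesssim\sum_l2^{-l}\whe_l(\whm_l\beta_lN_l)^q=\Sigma_1 .\qedhere$$
\end{proof}

Random test functions go back to Luecking \cite{Lu} and are also used in \cite{BP}. Here we need a whole lacunary series at each scale.

\begin{lemma}\label{Llow}
Let $c^j_k\ge0$, $0\le j\le k$, be finitely many numbers, and let $\veps_{jk}$ be independent random signs. Put $c^j=(c^j_k)_k$ and $f_\veps=\sum_{j,k}\veps_{jk}c_k^jz^{2^k-1}\psi_j$. Then
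$$\E\|f_\veps\|_{A^p_\nu}^p\lesssim\sum_j2^{-j}\|c^j\|_{p,\nu}^p,\qquad
\E\|\Ce f_\veps\|_{A^q_\eta}^q\gtrsim\sum_j2^{-j}\beta_j^q\|\whm c^j\|_{q,\eta}^q .$$
\end{lemma}

\begin{proof}
Let $y_j(r)^2=\sum_k(c^j_kr^{2^k-1})^2$. Khinchine's inequality and Lemma~\ref{Ltest}(i) give $\E M_p^p(r,f_\veps)\lesssim\sum_j2^{-j}y_j(r)^p$. If $k=k(r)+d$ with $d\ge0$, then $r^{2^k-1}\lesssim\exp(-2^{d-1})$. Hence, by \eqref{el1},
$$y_j(r)^p\lesssim\sum_{d\ge0}2^d\exp(-p2^{d-1})\Big(\sum_{k\le k(r)+d}(c^j_k)^2\Big)^{p/2}.$$
The first estimate follows from \eqref{shift}.

For the second, fix $r$ and let $H_\veps=\sum_{j,k}\veps_{jk}c^j_kr^{2^k-1}G_{j,2^k-1}$. By Khinchine's inequality, $\E|\Ce f_\veps(z)|^q\asymp\E|H_\veps(z)|^q$ on $|z|=r$. Using \eqref{HL1} and Khinchine's inequality again, we obtain
\begin{align*}
\E M_q^q(r,\Ce f_\veps)&\gtrsim\sum_j2^{-j}\E|H_\veps(rr_j)|^q\\
&\gtrsim\sum_j2^{-j}\Big(\sum_{j\le k\le k(r)}\big(c^j_kr^{2^k-1}G_{j,2^k-1}(rr_j)\big)^2\Big)^{q/2}.
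\end{align*}
For $j\le k\le k(r)$, Lemma~\ref{Ltest}(iii) gives $r^{2^k-1}G_{j,2^k-1}(rr_j)\gtrsim\beta_j\whm_k$. Integration against $\eta$ finishes the proof.
\end{proof}

\subsection{Case $p\le q$}
Let $K$ be the supremum in \eqref{dy}. Lemma~\ref{Llow} with the single coefficient $c^j_j=1$ gives $K\lesssim\|\Ce\|$.

Conversely, let $\|f\|_{A^p_\nu}=1$. Since $q/p\ge1$, \eqref{HL2} gives $\Sigma_1\lesssim K^q$. It also gives $c_l^p\lesssim N_l^p\lesssim2^l/\whv_l$, and so
$$\whe_l(\whm_l\beta_lc_l)^q\le K^q(2^{-l}\whv_lc_l^p)^{\frac qp-1}\whv_lc_l^p\lesssim K^q\|c(\z)\|_{p,\nu}^p\lesssim K^qS(\z)^p .$$
For $l\ge j$ we have $\beta_j\le2^{j-l}\beta_l$. Thus \eqref{el1} yields, for $\z\in E_j$,
$$\beta_j^q\|\whm c(\z)\|^q_{q,\eta}\lesssim\sum_{l\ge j}2^{(j-l)q/2}\whe_l(\whm_l\beta_lc_l)^q\lesssim K^qS(\z)^p .$$
By Lemma~\ref{LHL}, $\Sigma_2\lesssim K^q$. This proves (i).

\subsection{Case $q<p$}
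We first show that
\begin{equation}\label{master}
\|\Ce\|^s\asymp K^s,\qquad\text{where}\quad K^s=\sum_j2^{-j}(\beta_j\Lambda_j)^s .
\end{equation}
Let $\|f\|_{A^p_\nu}=1$. H\"older's inequality, \eqref{HL2} and $\lambda_l\le\Lambda_l$ give $\Sigma_1\lesssim K^q$. Similarly,
$$\Sigma_2\lesssim\sum_j(\beta_j\Lambda_j)^q\,2^{-jq/s}\Big(\int_{E_j}S^p\,|d\z|\Big)^{q/p}\lesssim K^q .$$

For the converse, take nonzero finitely supported sequences $c^j$, $j\le N$, with $c^j_k=0$ for $k<j$. Let $L_j=\|\whm c^j\|_{q,\eta}/\|c^j\|_{p,\nu}$, and rescale so that $\|c^j\|_{p,\nu}=(\beta_jL_j)^{s/p}$. Since $q+sq/p=s$, Lemma~\ref{Llow} and Jensen's inequality give
$$\sum_{j\le N}2^{-j}(\beta_jL_j)^s\lesssim\|\Ce\|^q\Big(\sum_{j\le N}2^{-j}(\beta_jL_j)^s\Big)^{q/p}.$$
Letting $L_j\to\Lambda_j$ and $N\to\infty$ proves \eqref{master}.

Next we compute $\Lambda_j$. Let $P_i$ and $Q_i$ be the sets of Lemma~\ref{Lblock} for $w_k=\whv_k$ and $w_k=\whe_k$, respectively. The lemma gives $\|c\|_{p,\nu}^p\asymp\sum_i2^{-i}\|c\|^p_{\ell^2(P_i)}$. The set $\K_j$ consists of the least elements of the nonempty sets $P_i\cap[j,\infty)$. Move the $\ell^2$-mass of $c$ in each of these sets to its least element. This leaves the last sum unchanged, and it does not decrease $\|\whm c\|_{q,\eta}$ because $\whm_k$ is nonincreasing.

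Put $u_k=\whm_k\whv_k^{-1/p}$ for $k\in\K_j$, and $u_k=0$ otherwise. Another application of Lemma~\ref{Lblock} gives
$$\Lambda_j^q\asymp\sup_{\|x\|_{\ell^p}\le1}\|ux\|_{q,\eta}^q\asymp\sup_{\|x\|_{\ell^p}\le1}\sum_i2^{-i}\|ux\|^q_{\ell^2(Q_i)} .$$
Multiplication by $u$ from $\ell^p(Q_i)$ to $\ell^2(Q_i)$ has norm $\|u\|_{\ell^\sigma(Q_i)}$. Therefore H\"older's inequality and its converse yield
\begin{equation}\label{Lam}
\Lambda_j^s\asymp\sum_i2^{-is/q}\|u\|^s_{\ell^\sigma(Q_i)}\asymp\int_{[r_j,1]}U_j(r)^s\whe(r)^{s/p}\,d\eta(r).
\end{equation}
The last step is Lemma~\ref{Lblock} for $d\tau=\whe^{\,s/p}d\eta$, whose tail is comparable to $\whe^{\,s/q}$ by \eqref{el3}. Now \eqref{master} and \eqref{Lam} give (ii).

For (iii), let $t=\min\{q,1\}$. Minkowski's inequality and $c_k\whv_k^{1/p}\le\|c\|_{p,\nu}$ give $\lambda_j^t\le\Lambda_j^t\le\sum_{k\ge j}\lambda_k^t$. Moreover,
$$2^{-j/s}\beta_j\le2^{-(k-j)(1-1/s)}\,2^{-k/s}\beta_k,\qquad k\ge j .$$
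If $s>1$, Young's inequality in $\ell^{s/t}$ shows that $K^s$ is comparable to the sum in \eqref{dy}. This completes the proof of Theorem~\ref{T1}.\hfill$\square$

\medskip
To see that (iii) fails for $s\le1$, take
$$\whe(r)=1-r,\qquad\whv(r)=(1-r)^{p/q},\qquad\whw(r)=\Big(\log\frac e{1-r}\Big)^{-1}.$$
Then $\lambda_k=\whm_k$, $\beta_k\asymp(k+1)2^k$, and $\Lambda_j^s\asymp\sum_{k\ge j}\whm_k^s$ by \eqref{Lam}. Choose $\whm_k=(k+1)^{-3}$ if $s=1$, and $\whm_k=(k+1)^{-1/s}$ if $s<1$. The sum in \eqref{dy} converges, but the one in \eqref{master} diverges.

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $\om\in\DD$ and $\nu$ is an arbitrary radial measure. We write $\beta(y)=(y+1)/\om_y$, so that $\beta(2^k-1)\asymp\beta_k$.

\subsection{Case $p=q$}
Let $K$ be the supremum in (i). Given $m\le n$, choose $l$ with $2^l\le n-m+1<2^{l+1}$, and put $f=z^m\psi_l$. By Lemma~\ref{Ltest}(i), $\|f\|_{A^p_\nu}^p\lesssim2^{-l}\nu_{pm}$. By \eqref{HL1} and Lemma~\ref{Ltest}(iii),
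$$M_p^p(r,\Ce f)\gtrsim r^{pm}2^{-l}G_{l,m}(rr_l)^p\gtrsim2^{-l}(\beta_l\mu_n)^pr^{pn}.$$
Integration against $\nu$ gives $K\lesssim\|\Ce\|$.

The converse rests on three lemmas. The first is a variant of the known approximation of log-convex functions by sums of powers; compare \cite{AD}.

\begin{lemma}\label{Lconv}
Let $\phi$ be positive, continuous and nondecreasing on $[\frac12,1]$, with $\log\phi$ convex in $\log r$. Then there are points $\frac12=\rho_0<\dots<\rho_L=1$ and functions $a_l(r)=A_lr^{x_l}$ with $x_l\ge0$, $1\le l\le L$, such that $a_l=\phi$ at $\rho_{l-1}$ and $\rho_l$, and
\begin{equation}\label{suma}
\sum_la_l(r)^\gamma\le C_\gamma\,\phi(r)^\gamma,\qquad\tfrac12\le r\le1,\quad\gamma>0 .
\end{equation}
The constant $C_\gamma$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
We work in the variable $\log r$. Define the gap of a convex function on an interval as the maximal amount by which its chord exceeds it. Given $\rho_{l-1}$, let $\rho_l$ be the first point such that the gap of $\log\phi$ on $[\rho_{l-1},\rho_l]$ equals $1$, or $\rho_l=1$ if there is no such point. Let $\log a_l$ be the corresponding chord.

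A monotone convex function changes by at least $1$ across an interval on which its gap is $1$. In particular, the construction stops. The function $g_l=\log(\phi/a_l)$ is convex, has the same gaps as $\log\phi$, and vanishes at $\rho_{l-1}$ and $\rho_l$. It is therefore monotone on each side of $[\rho_{l-1},\rho_l]$. Hence $g_l\ge|i-l|-1$ on $[\rho_{i-1},\rho_i]$, and \eqref{suma} follows.
\end{proof}

\begin{lemma}\label{Lann}
Let $\frac12\le\rho'<\rho''\le1$. Let $u\ge0$ be continuous on $\{\rho'\le|z|\le\rho''\}$, with $u^{p/2}$ subharmonic in the interior and $M_p(\rho',u)=M_p(\rho'',u)=1$. Put $u_k(\z)=\sup\{u(\rho\z):\rho\in I_k\cap[\rho',\rho'']\}$, where $\sup\emptyset=0$, and
$$T(\z)=\sum_k\min\{1,2^{j-k}\}\,u_k(\z),\qquad\z\in E_j .$$
Then $\|T\|_{L^p(\T)}\le C_p$.
\end{lemma}

\begin{proof}
Let $\varphi_1(\z)=u(\rho''\z)^{p/2}$ and $\varphi_2(\z)=u(\rho'\z)^{p/2}$, and let $P$ denote the Poisson integral. The maximum principle gives
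$$u(z)^{p/2}\le P[\varphi_1](z/\rho'')+P[\varphi_2](\rho'/\overline z).$$
Put $h=(\mathcal M\varphi_1+\mathcal M\varphi_2)^{2/p}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\|h\|_{L^p}\lesssim1$. By the nontangential estimate for Poisson integrals,
$$u(\rho\z)\lesssim h(\xi)\qquad\text{whenever}\quad|\xi-\z|\le16\min\{\rho-\rho',\rho''-\rho\}.$$
In particular, $u_k\lesssim h$ for all $k$.

With at most four exceptions, each $k$ for which $u_k\not\equiv0$ satisfies $I_{k-1}\cup I_k\cup I_{k+1}\subset[\rho',\rho'']$. For such $k$, and $\z\in E_j$ with $j\ge k$, the last estimate applies to all $\rho\in I_k$ and $\xi\in E_k$. Thus $u_k(\z)\lesssim h_k$, where $h_k=\inf_{E_k}h$. Consequently $T(\z)\lesssim h(\z)+\sum_{k\le j}h_k$ on $E_j$. By \eqref{el2},
$$\|T\|_{L^p}^p\lesssim\|h\|_{L^p}^p+\sum_k2^{-k}h_k^p\lesssim1 .\qedhere$$
\end{proof}

\begin{lemma}\label{LW}
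Let $W(x,r)=\sup_{k\le k(r)}\beta_k\,\mu_{x+2^k-1}$. Then
$$\int r^{px}W(x,r)^{2p}\,d\nu(r)\lesssim K^{2p}\nu_{px},\qquad x\ge0 .$$
\end{lemma}

\begin{proof}
The moments of $\nu$ are log-convex, so $\nu_{p(m+1)}\ge(\nu_p/\nu_0)\nu_{pm}$. Taking $m=\lfloor x\rfloor$ and $n=m+\lfloor y\rfloor$ in the definition of $K$, we find
$$\beta(y)\mu_{x+y}\lesssim K\left(\frac{\nu_{px}}{\nu_{p(x+y)}}\right)^{1/p}\qquad\text{for all real }x,y\ge0 .$$
Let $y=2^k-1$, and apply this with $(x+\frac{3y}4,\frac y4)$ in place of $(x,y)$. Since $\beta(y/4)\asymp\beta_k$, log-convexity gives
$$\beta_k\mu_{x+y}\lesssim K\left(\frac{\nu_{p(x+3y/4)}}{\nu_{p(x+y)}}\right)^{1/p}\le K\left(\frac{\nu_{px}}{\nu_{p(x+y)}}\right)^{1/(4p)}.$$
Put $d\tau(r)=r^{px}d\nu(r)$. If $k\le k(r)$, then $\nu_{p(x+y)}\ge e^{-p}\wht(r)$. Therefore $W(x,r)^{2p}\lesssim K^{2p}(\wht(0)/\wht(r))^{1/2}$, and the claim follows from \eqref{el3}.
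\end{proof}

We now prove that $\|\Ce\|\lesssim K$. By dilation and Fatou's lemma, we may assume that $f$ is analytic on $\overline\D$ and that $\|f\|_{A^p_\nu}=1$. By Hardy's convexity theorem, Lemma~\ref{Lconv} applies to $\phi(r)=M_p(r,f)$. On the annulus $\rho_{l-1}\le|z|\le\rho_l$, the function $u(z)=|f(z)|/a_l(|z|)$ satisfies the hypotheses of Lemma~\ref{Lann}. Let $T_l$ be the resulting function $T$.

Split the integral defining $\Ce f(r\z)$ according to the position of $tr$. The part with $tr<\frac12$ is at most $\mu_0B(\frac12)M_\infty(\frac12,f)\lesssim K$. In particular, $|\Ce f(r\z)|\lesssim K$ for $r<\frac12$.

If $tr\in[\rho_{l-1},\rho_l]$, then $|f(tr\z)|=a_l(r)t^{x_l}u(tr\z)$. If also $tr\in I_k$, then $k\le k(r)$ and $t\ge r_k$, and we have $\int_{[r_k,1)}t^x\,d\mu(t)\le e\mu_{x+2^k-1}$. By \eqref{ker}, for $\z\in E_j$ the $l$th annulus thus contributes at most a constant times
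$$a_l(r)\sum_{k\le k(r)}u_k(\z)\beta_{j\wedge k}\,\mu_{x_l+2^k-1}\le a_l(r)W(x_l,r)T_l(\z).$$
With $\theta=\min\{p,1\}$, Lemma~\ref{Lann} gives
$$M_p^\theta(r,\Ce f)\lesssim K^\theta+\sum_l\big(a_l(r)W(x_l,r)\big)^\theta,\qquad r\ge\tfrac12 .$$

Define $Z(r)$ by $Z(r)^{2p}=\sum_la_l(r)^pW(x_l,r)^{2p}$. Then $a_l(r)^{1/2}W(x_l,r)\le Z(r)$ for every $l$. By \eqref{suma} with $\gamma=\theta/2$,
$$M_p^p(r,\Ce f)\lesssim K^p+Z(r)^p\phi(r)^{p/2},\qquad r\ge\tfrac12 .$$
Lemma~\ref{LW} and \eqref{suma} with $\gamma=p$ give
$$\int Z^{2p}\,d\nu\lesssim K^{2p}\sum_l\int a_l^p\,d\nu\lesssim K^{2p}\int\phi(\max\{r,\tfrac12\})^p\,d\nu(r)\lesssim K^{2p}.$$
The Cauchy--Schwarz inequality now yields $\|\Ce f\|^p_{A^p_\nu}\lesssim K^p$. This proves (i).

\subsection{Case $q<p$}
Put $x_l=\whm_l\beta_l$ and $K^s=\sum_l2^{-l}\whv_lx_l^s$. As in \eqref{dy}, $K^s$ is comparable to the middle quantity in (ii).

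The upper bound follows the argument of \cite{BP}. Let $F^+(z)=\int|B(tz)|\,d\mu(t)$. By \eqref{ker}, $F^+(r\z)\lesssim\sum_{l\le j\wedge k(r)}x_l$ for $\z\in E_j$. Hence \eqref{el2} gives $M_s^s(r,F^+)\lesssim\sum_{l\le k(r)}2^{-l}x_l^s$, and the integral of this sum against $\nu$ is $K^s$. We have $|F|\le F^+$ and $|\Ce f(z)|\le F^+(z)\sup_{t\le1}|f(tz)|$. H\"older's inequality and the radial maximal theorem therefore give $\|F\|_{A^s_\nu}+\|\Ce\|\lesssim K$.

For the lower bound we cannot control the norms of the individual $\psi_l$ by $2^{-l}\whv_l$. We use instead that $x_{l+1}\le Cx_l$, with $C$ depending only on $\om$. Put $c_l=x_l^{s/p}$ for $l\le N$ and $c_l=0$ for $l>N$, and let $f=\sum_lc_l\psi_l$, where $2^M>2C^{s/p}$. Let $\z\in E_j$ and $i=j\wedge k(r)$. By \eqref{psi},
$$|f(r\z)|\lesssim\sum_{l\le i}c_l+c_i\sum_{l>i}\big(C^{s/p}2^{-M}\big)^{l-i}\lesssim\sum_{l\le i}c_l .$$
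Hence \eqref{el2} gives $\|f\|^p_{A^p_\nu}\lesssim K_N^s$, where $K_N^s=\sum_{l\le N}2^{-l}\whv_lx_l^s$.

On the other hand, for $r\ge r_l$, positivity of the coefficients and Lemma~\ref{Ltest}(iii) give $\Ce f(rr_l)\ge c_lG_{l,0}(rr_l)\gtrsim c_lx_l$. By \eqref{HL1},
$$\|\Ce f\|^q_{A^q_\nu}\gtrsim\sum_l2^{-l}\whv_l(c_lx_l)^q=K_N^s .$$
Thus $K_N\lesssim\|\Ce\|$, and we let $N\to\infty$. Finally, $\psi_l\le1$ on $[0,1]$, so $F(rr_l)\ge G_{l,0}(rr_l)\gtrsim x_l$ for $r\ge r_l$. Then \eqref{HL1} gives $K\lesssim\|F\|_{A^s_\nu}$. This proves (ii).

\subsection{Case $p\le q$}
If $\nu\in\DD$, then \eqref{BP1} is the right condition by Theorem~\ref{T1}(i). Conversely, assume that boundedness always implies \eqref{BP1}, and let $\gamma=\frac1p-\frac1q$. We claim that
\begin{equation}\label{point}
\frac1{\whw(t)\whv(t)^\gamma(1-t)^{1+\gamma}}\lesssim\|C_{\delta_t,\om}\|_{A^p_\nu\to A^q_\nu},\qquad0\le t<1 .
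\end{equation}
The norms on the right are finite and bounded below. If \eqref{point} fails, choose $t_i$ for which the left side exceeds $4^i\|C_{\delta_{t_i},\om}\|$. Then $\mu=\sum_i2^{-i}\|C_{\delta_{t_i},\om}\|^{-1}\delta_{t_i}$ induces a bounded operator and violates \eqref{BP1}. This proves the claim.

Suppose first that $p=q$, and take $t=r_j$. By \eqref{point} and part (i), there are $m\le n$ such that
$$r_j^n\,\beta(n-m)\,(\nu_{pn}/\nu_{pm})^{1/p}\gtrsim\beta_j .$$
Since $\beta(n-m)\le\beta(n)\lesssim\beta_j(1+n2^{-j})^a$ for some $a>0$, this forces $n\le A2^j$ for a constant $A$. It follows that $\beta(n-m)\lesssim\beta_j2^{-j}(n-m+1)$. Therefore $\nu_{pm}\lesssim\nu_{pn}$, and $n-m\gtrsim2^j$ when $j$ is large. By log-convexity,
$$\log\frac{\nu_{pA2^j}}{\nu_{pA2^{j+1}}}\le\frac{A2^j}{n-m}\log\frac{\nu_{pm}}{\nu_{pn}}\lesssim1 .$$
Thus $\nu\in\DD$ by Lemma~\ref{LA}.

Suppose next that $p<q$. Put $\veps=p/(2q)$ and $c=(1-\veps)/(1-p/q)>1$. The standard comparison of integral means gives
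$$M_q(r,C_{\delta_t,\om}f)\le B(t)M_q(tr,f)\lesssim B(t)(1-t)^{-\gamma}M_p(t^{1-\veps}r,f).$$
Since $t^{1-\veps}r\le r^{p/q}(t^c)^{1-p/q}$, Hardy's convexity theorem yields
$$M_p^q(t^{1-\veps}r,f)\le M_p^p(r,f)M_p^{q-p}(t^c,f)\le M_p^p(r,f)\,\whv(t^c)^{-\gamma q}\|f\|_{A^p_\nu}^{q-p}.$$
Integrating and using Lemma~\ref{LB}, we obtain
$$\|C_{\delta_t,\om}\|\lesssim\frac1{\whw(t)\whv(t^c)^\gamma(1-t)^{1+\gamma}}.$$
Comparison with \eqref{point} shows that $\whv(t^c)\lesssim\whv(t)$. By iteration $\whv(t^4)\lesssim\whv(t)$. Since $(\frac{1+r}2)^4\le r$ for $r\ge\frac12$, we conclude that $\nu\in\DD$. This completes the proof of Theorem~\ref{T2}.\hfill$\square$

\section{Proof of Theorem \ref{T3}}\label{S5}

Now $\om$ is an arbitrary radial weight, and $\|\cdot\|$ applied to a function denotes the norm of $A^q_\eta$. As in the work on Rhaly operators \cite{GG,Shi}, we use monotone coefficient multipliers. The dyadic blocks must, however, be replaced by blocks adapted to $\om$.

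\subsection{The norm estimate}
Put $b_n=0$ for $n<0$, and $w_k(n)=b_{n-k}/b_n$ for $k,n\ge0$. By log-convexity of the moments, $b_{n-1}/b_n$ is nondecreasing, and it tends to $1$ because $\whw>0$. Thus $w_k(n)$ increases to $1$ as $n\to\infty$, it decreases in $k$, and $w_k(n)\le w_l(n)^{k/l}$ for $k\ge l\ge1$. Note that $\Ce(z^k)$ is obtained by applying the multiplier $w_k$ to $F$.

Let $N_j$ be the least $n$ with $w_{2^j-1}(n)\ge\frac12$. The integer intervals $J_j=[N_j,N_{j+1})$, some of which may be empty, partition $\N_0$. For $n\in J_j$,
\begin{equation}\label{w}
w_k(n)\ge\tfrac12\quad(k<2^j),\qquad w_k(n)\le2\cdot2^{-k/2^{j+1}}\le2r_{j+2}^k\quad(k\ge0).
\end{equation}

Let $\Pi_j$ be the projection onto the Taylor coefficients in $J_j$. By the theorem of M.~Riesz, the $\Pi_j$ are uniformly bounded on $A^q_\eta$. If $\lambda\ge0$ is a nondecreasing multiplier, summation by parts applied to $\lambda$ and $1/\lambda$ gives
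\begin{equation}\label{mult}
\min_{J_j}\lambda\cdot\|\Pi_jF\|\lesssim\|\Pi_j(\lambda*F)\|\lesssim\max_{J_j}\lambda\cdot\|\Pi_jF\| .
\end{equation}
We show that both sides of \eqref{mono} are comparable to
$$\Theta=\sup_j\,(2^j/\whv_j)^{1/p}\|\Pi_jF\| .$$

By \eqref{w} and \eqref{mult}, $\|\Pi_jF\|\lesssim\|\Ce(z^{2^j-1})\|$ and $\|\Pi_j\Ce(z^k)\|\lesssim r_{j+2}^k\|\Pi_jF\|$. Since $\nu\in\DD$, the second estimate gives
$$\|\Ce(z^k)\|\lesssim\Theta\sum_jr_{j+2}^k(2^{-j}\whv_j)^{1/p}\lesssim\Theta\left(\frac{\nu_k}{k+1}\right)^{1/p}.$$
Hence the supremum in \eqref{mono} is comparable to $\Theta$.

Next, $\Ce\psi_j=\lambda*F$ for a nondecreasing $\lambda$, and $\lambda\gtrsim1$ on $J_j$ by \eqref{w} and Lemma~\ref{Ltest}(ii). For large $M$, \eqref{psi} and the doubling of $\nu$ give
$$\|\psi_j\|_{A^p_\nu}^p\lesssim2^{-j}\sum_{k\le j}2^{-(Mp-1)(j-k)}\whv_k\lesssim2^{-j}\whv_j .$$
So \eqref{mult} yields $\Theta\lesssim\|\Ce\|$.

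For the opposite inequality we need the estimate
\begin{equation}\label{orth}
\|G\|^t\lesssim\sum_j\|\Pi_jG\|^t,
\end{equation}
where $t=q$ if $q\le2$, and $1<t<q'$ if $q>2$. As $t\le q$, Minkowski's inequality and Fatou's lemma reduce this to polynomials in $H^q$.

If $q\le2$, we use the dual form of Rubio de Francia's inequality \cite{RdF,Bou}. It states that $\|\sum G_j\|_{L^q(\T)}\lesssim\|(\sum|G_j|^2)^{1/2}\|_{L^q(\T)}$ when the $G_j$ have spectra in disjoint intervals, and this implies \eqref{orth}.

If $q>2$, the map $(G_j)\mapsto\sum\Pi_jG_j$ is bounded from $\ell^2(L^2)$ to $L^2$, and from $\ell^1(L^{q_0})$ to $L^{q_0}$ for every $q<q_0<\infty$. Interpolation gives \eqref{orth} with an exponent $t$ that tends to $q'$ as $q_0\to\infty$.

In both cases we can take $t\ge p$, and we have $p\le2$. For $f=\sum a_kz^k$,
$$\|\Pi_j\Ce f\|\le\sum_k|a_k|\,\|\Pi_j\Ce(z^k)\|\lesssim\tilde f(r_{j+2})\|\Pi_jF\| .$$
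Therefore \eqref{orth} and Lemma~\ref{LHL} give
$$\|\Ce f\|^p\lesssim\Theta^p\sum_j2^{-j}\whv_j\tilde f(r_{j+2})^p\lesssim\Theta^p\|f\|^p_{A^p_\nu},$$
and \eqref{mono} is proved.

\subsection{Case $p>\min\{q,q'\}$}
Suppose first that $1<q<2$ and $p>q$. Take $\om\equiv1$ and $\whm(r)=(1-r)^{2-1/s}$. By Theorem~\ref{T1}(iii), $\Ce:H^p\to H^q$ is unbounded. We have $\Ce(z^k)=\sum_{n\ge k}\mu_n(n-k+1)z^n$. On $2^j\le n+1<2^{j+1}$, these coefficients have supremum and variation $\lesssim2^{j(1/s-1)}$, and the Dirichlet kernel of this block has $H^q$-norm $\asymp2^{j(1-1/q)}$. So the block has norm $\lesssim2^{-j/p}$, and summing gives $\|\Ce(z^k)\|_{H^q}\lesssim(k+1)^{-1/p}$.

Suppose now that $q\ge2$ and $p>q'$. We construct a weight for which many consecutive blocks have about the same length. Let $Y_i=\{j:2^i-1\le j<2^{i+1}-1\}$, and put $L_j=2^{2^{i+1}}$ for $j\in Y_i$, so that $L_j\ge2^{j+2}$. Define
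$$n_0=0,\qquad n_{j+1}=n_j+L_j,\qquad\rho_j=\exp(-2^{-j}),\qquad\alpha_j(n)=A_j\rho_j^n,$$
where $A_0=1$ and $A_{j+1}$ is determined by $\alpha_{j+1}(n_{j+1})=\alpha_j(n_{j+1})$. Comparing the slopes of the affine functions $\log\alpha_l$, we see that
$$\alpha_l(n)\le e^{2-2|l-j|}\alpha_j(n),\qquad n_j\le n\le n_{j+1},\quad l\ne j .$$

Define $\om$ by letting $\om(\sqrt t)\,dt$ be the sum over $j$ of $A_j$ times the uniform probability measure on $[\rho_je^{-1/n_{j+1}},\rho_j]$. Since $1/b_n=\int_0^1t^n\om(\sqrt t)\,dt$, we get
$$1/b_n\asymp\alpha_j(n)=\max_l\alpha_l(n),\qquad n_j\le n\le n_{j+1}.$$
Comparing $\alpha_j$ with $\alpha_{j\pm1}$ shows that
$$\alpha_j(n)b_n\lesssim\exp\big(-2^{-j-1}\operatorname{dist}(n,[n_j,n_{j+1}])\big).$$
Thus the sequence $(\alpha_j(n)b_n)_n$ has $\ell^{q'}$-norm $\lesssim L_j^{1/q'}$.

Let $\mu=\sum_jh_jA_j\delta_{\rho_j}$, where $h_j=2^{-j/p}L_j^{-1/q'}$. The $n$th coefficient of $\Ce(z^k)$ is $\sum_jh_j\rho_j^k\alpha_j(n-k)b_{n-k}$. By the Hausdorff--Young inequality,
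$$\|\Ce(z^k)\|_{H^q}\lesssim\sum_j2^{-j/p}e^{-k2^{-j}}\lesssim(k+1)^{-1/p}.$$

Now fix $i$, let $L=2^{2^{i+1}}$, and put $f=\sum_{j\in Y_i}2^{j/p}\psi_j$. By Lemma~\ref{Ltest}(i), $\|f\|_{H^p}\lesssim2^{i/p}$. Let $j\in Y_i$ and $n_j+2^j\le n<n_{j+1}$. Then $\alpha_j(n)b_{n-k}\gtrsim1$ for $k<2^j$. By Lemma~\ref{Ltest}(ii), the $n$th coefficient of $\Ce f$ is $\gtrsim h_j2^{j/p}=L^{-1/q'}$.

There are at least $2^{i-1}L$ such indices $n$, all smaller than $N=2^{i+1}L$, and the other coefficients are nonnegative. Hence
$$\|\Ce f\|_{H^q}\gtrsim N^{-1/q}\,\Ce f(1-1/N)\gtrsim N^{-1/q}\,2^iL^{1/q}\asymp2^{i/q'}.$$
Since $p>q'$, letting $i\to\infty$ shows that $\Ce:H^p\to H^q$ is unbounded. This completes the proof of Theorem~\ref{T3}.\hfill$\square$

\end{document}
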